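# Drift Estimation for Partially Observed Hypo-Elliptic Diffusions: Minimax Rates and the Necessity of a Design Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonparametric estimation of the drift of an ergodic hypo-elliptic diffusion on $\mathbb R^N$ whose rough coordinates are hidden. The smooth coordinates are recorded with step $\Delta$ up to time $T=n\Delta$. For drifts of Hölder smoothness $s$, we prove that at every step size no estimator converges faster than
$$T^{-s/(2s+N)}+\Big(\frac{\Delta}{\log(3+T\Delta^{s+N/2})}\Big)^{s/2}.$$
A contrast estimator that uses only the smoothest block attains this rate, logarithm included, under the weak design condition that $n\Delta^p\to0$ for some $p$. It follows that this condition is necessary and sufficient for the existence of an estimator with a polynomial rate. At a fixed step the problem is severely ill-posed, and the risk is at least of order $(\log n)^{-s/2}$. The results hold in any dimension and for any number of smooth layers.

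## 1. Introduction

Let $W$ be a $d$-dimensional standard Brownian motion, $m\ge2$ and $N=md$. We consider the process $X=(X^1,\dots,X^m)\in(\mathbb R^d)^m$ given by
$$dX^j_t=X^{j+1}_t\,dt\quad(1\le j<m),\qquad dX^m_t=\big(\mathsf aX_t+F(X_t)\big)dt+dW_t.\tag{1.1}$$
The matrix $\mathsf a=[A_1,\dots,A_m]\in\mathbb R^{d\times N}$ is known and the function $F:\mathbb R^N\to\mathbb R^d$ is unknown. Noise enters only the *rough* block $X^m$, and the other blocks are *smooth*. For $m=2$ these are the velocity and the position of a particle. The cases $m=2$ and $m=3$ belong to the classes (Hypo-I) and (Hypo-II) of Iguchi and Beskos (2023).

In applications the rough block is rarely measured. We therefore fix $j\in\{1,\dots,m-1\}$ and assume that the data are
$$(X^1_{t_i},\dots,X^j_{t_i}),\qquad t_i=i\Delta,\quad 0\le i\le n.\tag{1.2}$$
Recovering $F$ from such data is a basic task in, for example, the study of cell motion (Brückner, Ronceray and Broedersz, 2020).

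Most asymptotic results for hypo-elliptic diffusions require a *design condition* linking $n$ and $\Delta$. In parametric models, Gloter (2006) and Samson and Thieullen (2012) proved central limit theorems from positions alone under $n\Delta^2\to0$. For complete observations, Iguchi and Beskos (2023) reached the weak design condition $n\Delta^p\to0$ with $p$ arbitrary. They named partial observation, low-frequency sampling and nonparametric estimation as open directions.

On the nonparametric side, Comte, Genon-Catalot and Rozenholc (2009) treated a scalar autonomous velocity observed through its integral, with risk bounds containing a discretisation term. Cattiaux, León and Prieur (2014) obtained pointwise central limit theorems for kinetic models under fast sampling. Dexheimer and Strauch (2022) gave sup-norm rates from a continuous record, where the velocity can be read off the positions.

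These design conditions are sufficient conditions for particular estimators, and one might expect a better estimator to remove them. Indeed, at a fixed step, parameters of integrated diffusions can be estimated at rate $\sqrt n$ (Ditlevsen and Sørensen, 2004). Fully observed reversible elliptic diffusions admit polynomial nonparametric rates at a fixed step (Gobet, Hoffmann and Reiß, 2004; see also Chorowski, 2018, and Nickl, 2024).

We show that for (1.1)–(1.2) the design condition cannot be removed. Our contributions are as follows.

**(a)** We prove a minimax lower bound at every step size. Its core is a pair of drifts $F$ and $-F$, of size $(\Delta/\log n)^{s/2}$, under which the laws of the data are $O(1/n)$ apart in total variation.

**(b)** We construct a contrast estimator from $X^1$ alone that attains the lower bound under the weak design condition. To our knowledge, this is the first determination of the minimax rate for a drift depending on a hidden rough coordinate.

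**(c)** We characterise the admissible designs. A polynomial rate exists if and only if $n\Delta^p\to0$ for some $p$. The classical rate $T^{-s/(2s+N)}$ is attainable if and only if $n\Delta^{s+1+N/2}=O(1)$.

**(d)** The rate does not depend on $j$. Once the rough block is hidden, hiding further blocks costs at most a constant factor.

*Table 1. Drift estimation for hypo-elliptic diffusions.*

| Work | Data | Unknown | Result |
|---|---|---|---|
| Samson and Thieullen (2012) | positions or full state | parameter | CLT if $n\Delta^2\to0$ |
| Iguchi and Beskos (2023) | full state | parameter | CLT if $n\Delta^p\to0$ |
| Comte et al. (2009) | positions | function | upper bound |
| Cattiaux et al. (2014) | positions | function | pointwise CLT |
| Dexheimer and Strauch (2022) | continuous path | function | upper bound |
| This paper | smooth blocks, any $m$ | function | minimax rate if $n\Delta^p\to0$; lower bound for every $\Delta$ |

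The logarithm is familiar from Gaussian deconvolution (Fan, 1991; Fan and Truong, 1993), since the data locate $X^m$ only up to an error of order $\sqrt\Delta$. However, the likelihood here is a nonlinear functional of $F$, and its second-order terms are not damped by this error. We control all orders at once by an expansion in integer charges, of the kind used by Edwards and Lenard (1962) for the one-dimensional Coulomb gas. We then localise in time with the splitting technique of Nummelin (1978) and Athreya and Ney (1978).

Section 2 gives the assumptions and the estimator. Section 3 states the results and Section 4 applies them to the choice of design. Section 5 contains the proofs, with technical lemmas deferred to the appendices. Section 6 concludes.

**Notation.** We write (1.1) as $dX=(AX+BF(X))dt+B\,dW$, with $B=(0,\dots,0,I_d)^\top$. We set $Sx=(x^1,\dots,x^{m-1})$, $\nabla_R=B^\top\nabla$ and
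$$\mathbb T_t=\mathrm{Diag}\big(t^{m-1/2}I_d,\dots,t^{3/2}I_d,\,t^{1/2}I_d\big).$$
The centred Gaussian density with covariance $\Sigma$ is $\mathsf g(\cdot\,;\Sigma)$, the Lebesgue $L^1$ norm is $\|\cdot\|_1$, and $\mathbf e\in\mathbb R^d$ is a fixed unit vector. We fix a ball $K\subset\mathbb R^N$ and a maximal step $\bar\Delta>0$. Positive constants $c,C$ may change from line to line. They depend only on $m,d,A,K,\bar\Delta$ and on $s,R$ below.

## 2. Model Assumptions and Contrast Estimator

### 2.1 Conditions on the model

**H1.** All eigenvalues of $A$ have negative real part.

**H2.** For given $s\ge2$ and $R>0$, $F$ belongs to the Hölder ball $\mathcal C=\{F:\|F\|_{C^s(\mathbb R^N)}\le R\}$.

**H3.** The process is stationary.

Under H1–H2 there is a unique invariant density $\rho_F$ (Lemma A.1). A known invertible noise matrix $\sigma$ reduces to (1.1) on multiplying every block by $\sigma^{-1}$.

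**Example 1.**

(i) The underdamped Langevin equation $dq=v\,dt$, $dv=(-Dq-\gamma v+F(q,v))dt+dW$ satisfies H1 for $D,\gamma>0$. Here $F$ contains the unknown nonlinear force and friction.

(ii) Consider the quasi-Markovian generalised Langevin equation
$$dq=v\,dt,\quad dv=(-Dq+\lambda z)dt,\quad dz=(-\lambda v-\alpha z+f(q,v,z))dt+\sigma\,dW,$$
with $D,\alpha,\lambda,\sigma>0$. In the coordinates $(q,v,-Dq+\lambda z)$ it has the form (1.1) with $m=3$, and H1 holds.

(iii) For $d=1$, (1.1) is a nonlinear continuous-time autoregression of order $m$.

### 2.2 The contrast estimator

Let $q_i=X^1_{t_i}$ and let $\delta$ be the forward difference in $i$. For $0\le i<n':=n-2m+2$, put
$$\hat X_i=\big(q_i,\ \Delta^{-1}\delta q_i,\ \dots,\ \Delta^{-(m-1)}\delta^{m-1}q_i\big),\qquad U_i=\Delta^{-m}\delta^mq_{i+m-1}-\mathsf a\hat X_i .$$
The lag makes the Brownian part of the $m$-th difference independent of $\hat X_i$, as in Comte et al. (2009).

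Fix a real, even Schwartz function $\Phi$ whose Fourier transform equals $1$ on $\{|\xi|\le1\}$ and vanishes on $\{|\xi|\ge2\}$. For a resolution $k\ge1$, set $\Phi_k=k^N\Phi(k\,\cdot)$ and
$$\hat\mu=\frac1{n'}\sum_i\Phi_k(\cdot-\hat X_i),\qquad \hat\nu=\frac1{n'}\sum_iU_i\,\Phi_k(\cdot-\hat X_i).$$

The ratio $\hat\nu/\hat\mu$ has a discretisation bias. We remove it by matching the two statistics to their exact expectations, in the spirit of indirect inference (Gouriéroux, Monfort and Renault, 1993). For $G\in\mathcal C$, let $\mu_G=\mathbb E_G\hat\mu$ and $\nu_G=\mathbb E_G\hat\nu$, and define the contrast
$$\ell_n(G)=\|\hat\mu-\mu_G\|_1+\|\hat\nu-\nu_G\|_1 .$$
The estimator $\hat F_k$ is an element of $\mathcal C$ with $\ell_n(\hat F_k)\le\inf_{\mathcal C}\ell_n+1/n$. It can be chosen measurably because $L^1$ is separable.

## 3. Minimax Rates

Let
$$\mathcal R_{n,\Delta}=\inf_{\hat F}\sup_{F\in\mathcal C}\mathbb E_F\int_K|\hat F-F|\,dx,$$
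where the infimum is over all estimators based on (1.2). Define
$$p_*=s+1+\frac N2,\qquad Q=n\Delta^{p_*}=T\Delta^{s+N/2},\qquad r_{n,\Delta}=T^{-\frac s{2s+N}}+\Big(\frac\Delta{\log(3+Q)}\Big)^{s/2}.$$
An elementary comparison of the two terms gives
$$r_{n,\Delta}\asymp T^{-s/(2s+N)}\ \text{ if }Q\le3,\qquad r_{n,\Delta}\asymp(\Delta/\log Q)^{s/2}\ \text{ if }Q>3.\tag{3.1}$$

**Theorem 3.1 (Lower bound).** *Assume H1–H3. There are $c,T_0>0$ such that, for all $\Delta\le\bar\Delta$, $T\ge T_0$ and $1\le j\le m-1$,*
$$\mathcal R_{n,\Delta}\ge c\,r_{n,\Delta}.$$

**Theorem 3.2 (Upper bound).** *Assume H1–H3. There are $c_1,C,\Delta_0,T_0>0$ such that, for $\Delta\le\Delta_0$, $T\ge T_0$ and*
$$k=\min\Big\{T^{\frac1{2s+N}},\ c_1\sqrt{\frac{\log(3+Q)}\Delta},\ c_1\sqrt{\frac{\log(1/\Delta)}\Delta}\Big\},$$
*we have*
$$\sup_{F\in\mathcal C}\mathbb E_F\int_{\mathbb R^N}|\hat F_k-F|\,\rho_F\,dx\le C\Big\{r_{n,\Delta}+\Big(\frac\Delta{\log(1/\Delta)}\Big)^{s/2}\Big\}.$$

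Since $\rho_F\ge c$ on $K$, Theorem 3.2 also bounds $\mathcal R_{n,\Delta}$.

**Corollary 3.1 (Design conditions).** *Consider designs with $T\to\infty$ and $\Delta\le\bar\Delta$.*

1. *If $n\Delta^p\to0$ for some $p$, then $\mathcal R_{n,\Delta}\asymp r_{n,\Delta}$.*
2. *$\mathcal R_{n,\Delta}=O(T^{-\alpha})$ for some $\alpha>0$ if and only if $n\Delta^p\to0$ for some $p$.*
3. *$\mathcal R_{n,\Delta}=O(T^{-s/(2s+N)})$ if and only if $n\Delta^{p_*}=O(1)$.*
4. *If $\Delta$ is fixed, then $\liminf_n(\log n)^{s/2}\,\mathcal R_{n,\Delta}>0$.*

**Remark 3.1.** The lower bound extends at once to $L^q(K)$ losses with $q\ge1$. It also extends to any larger model, for instance one with an unknown diffusion coefficient. Because it covers all estimators, it cannot be avoided by exact likelihood computation or by imputing the path on a finer grid.

**Remark 3.2.** If the weak design condition fails, our two bounds need not match. Their ratio is at most a constant times $(\log T)^{s/2}$. At a fixed step we prove only the lower bound, and we do not claim that it is attained.

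## 4. Applications to the Choice of Design

**Polynomial steps.** For $\Delta\asymp T^{-a}$ with $a>0$, Corollary 3.1 gives
$$\mathcal R_{n,\Delta}\asymp\begin{cases}T^{-s/(2s+N)},& a\ge 2/(2s+N),\\ (T^a\log T)^{-s/2},& a<2/(2s+N).\end{cases}$$
For the scalar Langevin equation with $s=2$, the rate $T^{-1/3}$ is available exactly when $n\Delta^4=O(1)$.

**A fixed number of observations.** In terms of $n$ and $Q$,
$$r_{n,\Delta}=n^{-\frac s{2s+N+2}}\Big\{Q^{-\frac{s}{p_*(2s+N)}}+\Big(\frac{Q^{1/p_*}}{\log(3+Q)}\Big)^{s/2}\Big\}.$$
The expression in braces is bounded below, and it stays bounded exactly when $Q\asymp1$. Hence the best rate obtainable from $n$ equally spaced observations is $n^{-s/(2s+N+2)}$. It is reached exactly when $\Delta\asymp n^{-1/p_*}$.

## 5. Proof of Main Results

### 5.1 Proof of Theorem 3.1

Additional data can only decrease the minimax risk. We may therefore take $j=m-1$, and we write $Y_i=SX_{t_i}$. We may also assume $\Delta\le\Delta_0$ for a small constant $\Delta_0<1/9$. Indeed, refining the grid by the factor $\lceil\bar\Delta/\Delta_0\rceil$ changes $r_{n,\Delta}$ by a bounded factor.

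Step 1 treats $Q>\Delta^{-1/2}$ and Step 2 treats $Q\le\Delta^{-1/2}$.

#### Step 1. Two drifts that the data cannot distinguish

For $\eta\ge1$ and $\phi\in\{0,\pi\}$, let
$$F_\phi(x)=\varepsilon\cos(\eta\,\mathbf e\cdot x^m+\phi)\,\mathbf e,\qquad\varepsilon=c_R\,\eta^{-s}.$$
The constant $c_R\le1$ is chosen so that $F_\phi\in\mathcal C$.

**Proposition 5.1.** *There is $C_1$ such that, if $T\ge1$ and $\Delta\eta^2\ge C_1\log n$, the laws of $(Y_0,\dots,Y_n)$ under $F_0$ and $F_\pi$ are at total variation distance at most $C/n$.*

We have $\int_K|F_0-F_\pi|\ge c\varepsilon$. The two-point method with $\Delta\eta^2=C_1\log n$ then gives $\mathcal R_{n,\Delta}\ge c(\Delta/\log n)^{s/2}$. If $Q>\Delta^{-1/2}$, then $\log n=\log Q+p_*\log(1/\Delta)\le C\log Q$. By (3.1), this proves the theorem in that case.

*Proof of Proposition 5.1.*

*(i) Splitting the transition density.* Write $x=(y,v)$ with $y=Sx$, and $x'=(y',v')$. Let $E=e^{\Delta A}$, and let $\mathbb T_S$ be the smooth block of $\mathbb T_\Delta$.

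The $(m-1,m)$ block of $E$ is $\Delta(I+O(\Delta))$. Hence there is a unique $v^\circ$, depending only on $(y,y')$, with $(E(y,v^\circ))^{m-1}=(y')^{m-1}$. Put $\bar v(y,y')=(E(y,v^\circ))^m$. Then
$$|\bar v-(Ex)^m|\le C|v^\circ-v|\le C\sqrt\Delta\,|\mathbb T_S^{-1}(y'-SEx)|.$$
By Lemma A.1(a), there are constants $\beta,c_*\in(0,1)$ such that, for both values of $\phi$,
$$p_\Delta(x,x')\ \ge\ \beta\,\mathsf g\big(y'-SEx;\,c_*\mathbb T_S^2\big)\ \mathsf g\big(v'-\bar v(y,y');\,c_*\Delta I\big).\tag{5.1}$$
The right side does not depend on $\phi$ and has mass $\beta$ in $x'$. For fixed $(y,y')$, it is a function of $v$ times a function of $v'$.

*(ii) Decomposing the likelihood.* Start the process with $Y_0=0$ and $X_0^m\sim b_0:=\mathsf g(\cdot\,;c_*\Delta I)$, and run it for $\bar n=n^2+n$ steps. By Lemma A.1(b), the law of the last $n+1$ observations is within $Ce^{-cn}$ of the stationary one. It is therefore enough to compare the densities $\mathcal L_\phi$ of $(Y_1,\dots,Y_{\bar n})$.

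Fix $y_1,\dots,y_{\bar n}$, and regard $p_i(v,v')=p_\Delta((y_{i-1},v),(y_i,v'))$ as an integral kernel. Write its minorant (5.1) as $r_i(v,v')=a_i(v)b_i(v')$, where $b_i$ is the last Gaussian density in (5.1). Set $a_{\bar n+1}=1$. For $0\le i<l\le\bar n+1$, define the nonnegative scalars
$$f_\phi(i,l)=b_i\,p_{i+1}\cdots p_{l-1}\,a_l,\qquad g_\phi(i,l)=b_i\,(p_{i+1}-r_{i+1})\cdots(p_{l-1}-r_{l-1})\,a_l .$$
Expanding the products gives
$$\mathcal L_\phi=\sum_{0=i_0<\dots<i_J=\bar n+1}\ \prod_hg_\phi(i_{h-1},i_h),\tag{5.2}$$
$$g_\phi(i,l)=\sum_{i=i_0<\dots<i_J=l}(-1)^{J-1}\prod_hf_\phi(i_{h-1},i_h).\tag{5.3}$$

Let $\bar x_i=(y_i,\bar v(y_{i-1},y_i))$, with $\bar x_0=0$. The next lemma is proved in Appendix B.2.

**Lemma 5.1.** *If $l-i\le M\le\eta^2$, then*
$$\int|f_0(i,l)-f_\pi(i,l)|\,dy_{i+1}\cdots dy_{l\wedge\bar n}\le C\exp\big(CM+C|\bar x_i|-c\Delta\eta^2\big).$$

*(iii) Summation.* Formula (5.2) describes a chain that uses the minorant with probability $\beta$ at each step, independently of the past. So the terms with some gap $i_h-i_{h-1}>M$ have total mass at most $\bar n(1-\beta)^M$.

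Let $\mathcal L^M_\phi$ be the sum of the remaining terms. Replacing $g_0$ by $g_\pi$ one factor at a time gives
$$\mathcal L^M_0-\mathcal L^M_\pi=\sum_{i<l\le i+M}\mathrm{Pre}(i)\,\big[g_0(i,l)-g_\pi(i,l)\big]\,\mathrm{Suf}(l).$$
Here $0\le\mathrm{Pre}(i)\le f_0(0,i)$ and $0\le\mathrm{Suf}(l)\le f_\pi(l,\bar n+1)$, with empty products equal to $1$.

Insert (5.3) and again replace one factor at a time. Since $r_i\le p_i$, the difference is bounded by at most $C\bar nM^22^M$ terms of the form
$$f_0(0,i')\,\big|f_0(i',l')-f_\pi(i',l')\big|\,f_\pi(l',\bar n+1),\qquad l'-i'\le M.$$
The last factor integrates to one over the observations after $l'$. Lemma 5.1 bounds the integral of the middle factor. For the first factor, Jensen's inequality, $r_{i'}\le p_{i'}$ and Lemma A.1(b) give
$$\int f_0(0,i')\,e^{C|\bar x_{i'}|}\,dy_1\cdots dy_{i'}\le\mathbb E\,e^{C|X_{t_{i'}}|}\le C.$$
Therefore
$$\|\mathcal L_0-\mathcal L_\pi\|_1\le2\bar n(1-\beta)^M+C\bar n\,e^{CM-c\Delta\eta^2}.$$
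Take $M=\lceil C'\log n\rceil$ with $C'$ large, and then take $C_1$ large. $\square$

#### Step 2. Many drifts at one frequency

Let $\varphi$ be a real Schwartz function with $\varphi(0)=1$ whose Fourier transform is supported within distance $\delta_1$ of $\pm B\mathbf e$. The small constant $\delta_1$ is fixed in Appendix B.3. Choose $\delta_2$ small and $L$ large so that, for $|x|\le\delta_2$,
$$\varphi(x)-\sum_{z\in L\mathbb Z^N\setminus\{0\}}|\varphi(x-z)|\ge\frac12.$$

Let $\mathcal Z$ be the set of $z\in L\mathbb Z^N$ for which the ball $K_z=\{x:|kx-z|\le\delta_2\}$ lies in $K$. These balls are disjoint, and $|\mathcal Z|\asymp k^N$ for large $k$. For $\omega\in\{\pm1\}^{\mathcal Z}$, put
$$F_\omega(x)=\varepsilon\sum_{z\in\mathcal Z}\omega_z\,\varphi(kx-z)\,\mathbf e,\qquad\varepsilon=c_\star k^{-s}.$$
For small $c_\star$ we have $F_\omega\in\mathcal C$. Moreover, $\omega_z\,\mathbf e\cdot F_\omega\ge\varepsilon/2$ on $K_z$. The next lemma is proved in Appendix B.3.

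**Lemma 5.2.** *Let $M\le n$ be a positive integer with $M^2\Delta\le4$. The Kullback–Leibler divergence of the law of $(Y_0,\dots,Y_n)$ under $F_\omega$ from its law under $F\equiv0$ is at most*
$$C+CT\varepsilon^2\big(M^{-1}+e^{-c\Delta k^2}\big).$$

If $Q\le3$, take $M=1$ and $k=T^{1/(2s+N)}$. If $3<Q\le\Delta^{-1/2}$, take $M=\lceil Q\rceil$ and $\Delta k^2=C_2\log Q$, with $C_2\ge1$ so large that $e^{-c\Delta k^2}\le1/Q$. In the second case, $T/Q=\Delta^{-s-N/2}\le k^{2s+N}$.

In both cases the divergence is at most $C+Cc_\star^2k^N$. This is less than $|\mathcal Z|/10$ if $c_\star$ and $\Delta_0$ are small and $T_0$ is large.

Let $\omega$ be uniformly distributed. Its mutual information with the data is then at most $|\mathcal Z|/10$. Apply Fano's inequality to each of the independent signs, and use concavity of the binary entropy $H$. Since $\log2-H(1/4)>1/10$, any estimate of $\omega$ has on average at least $|\mathcal Z|/4$ wrong signs.

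Given $\hat F$, estimate $\omega_z$ by the sign of $\int_{K_z}\mathbf e\cdot\hat F$. Each wrong sign contributes at least $c\varepsilon k^{-N}$ to the loss. Hence $\mathcal R_{n,\Delta}\ge c\varepsilon$, which is at least $c\,r_{n,\Delta}$ by (3.1). $\square$

### 5.2 Proof of Theorem 3.2

Put $\mathsf D(F,G)=\|\mu_F-\mu_G\|_1+\|\nu_F-\nu_G\|_1$. We use two results, both proved in Appendix C.

**Lemma 5.3.** *For $k\ge1$, $\Delta\le\Delta_0$, $T\ge T_0$ and $F\in\mathcal C$, we have $\mathbb E_F\,\ell_n(F)\le C\sqrt{k^N/T}$.*

**Proposition 5.2 (Stability).** *There are $C_0\ge1$ and $k_0\ge 3$ such that, if $k\ge k_0$ and $\Delta k^2\le(\log k)/(4C_0)$, then for all $F,G\in\mathcal C$,*
$$\int|F-G|\,\rho_F\le Ck^{-s}+Ce^{C_0\Delta k^2}\,\mathsf D(F,G).$$

Take $c_1^2=1/(8C_0)$. For small $\Delta$, the value $k_1=c_1\sqrt{\log(1/\Delta)/\Delta}$ exceeds $\Delta^{-1/2}$, so it satisfies the constraint in Proposition 5.2. So does every $k\in[k_0,k_1]$, because $k^2/\log k$ is increasing. The $k$ of the theorem lies in this interval if $\Delta_0$ is small and $T_0$ is large.

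By the definition of the estimator, $\mathsf D(F,\hat F_k)\le2\ell_n(F)+1/n$. Hence
$$\mathbb E_F\int|\hat F_k-F|\,\rho_F\le Ck^{-s}\Big(1+e^{C_0\Delta k^2}\sqrt{k^{2s+N}/T}\Big).$$
If $Q\le3$, then $\Delta k^2\le C$ and $k^{2s+N}\le T$. If $Q>3$, then $e^{C_0\Delta k^2}\le(3+Q)^{1/8}$ and
$$k^{2s+N}/T=(\Delta k^2)^{s+N/2}/Q\le C(\log Q)^{s+N/2}/Q.$$
In both cases the risk is at most $Ck^{-s}$, which is the claim. $\square$

### 5.3 Proof of Corollary 3.1

If $n\Delta^p\to0$, then $\Delta\to0$ and $\log(3+Q)\le C_p\log(1/\Delta)$. The two theorems then match, which proves part 1. In that case $\Delta$ is bounded by a negative power of $T$, and so is $r_{n,\Delta}$.

Conversely, if $\mathcal R_{n,\Delta}=O(T^{-\alpha})$, Theorem 3.1 forces $\Delta=O(T^{-2\alpha/s}\log T)$. Thus $n\Delta^p=T\Delta^{p-1}\to0$ for large $p$, which proves part 2.

For part 3, note that $r_{n,\Delta}=O(T^{-s/(2s+N)})$ exactly when $Q^{1/(s+N/2)}=O(\log(3+Q))$, that is, when $Q=O(1)$. This in turn implies the weak design condition, so part 1 applies. Part 4 is Theorem 3.1 with $\Delta$ fixed. $\square$

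## 6. Conclusions

When the rough coordinates are hidden, the sampling step limits what can be learned about the drift. Variations in the rough variable on scales finer than $\sqrt{\Delta/\log n}$ can be invisible in the data. As a result, the weak design condition is exactly the condition for polynomial rates, and under it the minimax rate is $r_{n,\Delta}$.

Three questions remain open here.

1. *Fixed step.* We do not know whether the smooth blocks identify every $F\in\mathcal C$, or whether $(\log n)^{-s/2}$ is attainable.
2. *Unknown noise.* The upper bound assumes a known constant diffusion matrix. A state-dependent one would require deconvolution with a variable width.
3. *Computation and adaptation.* The estimator uses the smoothness class and expectations under the model. An adaptive and computationally efficient version would be useful.

## Appendix A. Preliminaries

The matrix $t\,\mathbb T_t^{-1}A\mathbb T_t$ equals the block shift matrix plus $O(t)$, and it forms a controllable pair with $B$. Let $\Sigma_t=\int_0^te^{uA}BB^\top e^{uA^\top}du$. By compactness, for $0<t\le1$ and $|u|\le t$,
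$$\|\mathbb T_t^{-1}e^{uA}\mathbb T_t\|\le C,\qquad c\,\mathbb T_t^2\preceq\Sigma_t\preceq C\,\mathbb T_t^2.\tag{A.1}$$
The same holds with $-A$ in place of $A$. We write $P_t$ and $p_t$ for the semigroup and the transition density.

**Lemma A.1.** *The following hold uniformly over $F,G\in\mathcal C$.*

*(a) For $0<t\le1$,*
$$c\exp\big(-C|\mathbb T_t^{-1}(x'-e^{tA}x)|^2\big)\le\det(\mathbb T_t)\,p_t(x,x')\le C.$$

*(b) The difference $X_t-e^{tA}X_0-\int_0^te^{(t-u)A}B\,dW_u$ is bounded by $C$. There is a unique invariant density $\rho_F$. It is positive, has Gaussian tails, is bounded by $C$, and is at least $c$ on $K$. If $|f|\le1+|x|^2$, then*
$$|P_tf(x)-\rho_F(f)|\le Ce^{-ct}(1+|x|^2).$$

*(c) For every $\epsilon\in(0,1)$, the function $\rho_F^\epsilon$ is Lipschitz, with a constant $C_\epsilon$.*

*(d) $\int(1+|x|)\,|\rho_F-\rho_G|\le C\int(1+|x|^2)\,|F-G|\,\rho_F$.*

*Proof.* (a) Theorem 1.1 of Delarue and Menozzi (2010) applies to chains such as (1.1) with Lipschitz drift. It bounds $\det(\mathbb T_t)\,p_t(x,x')$ above and below by constant multiples of Gaussian functions of $\mathbb T_t^{-1}(x'-\vartheta_t(x))$, where $\vartheta$ is the noiseless flow. For fixed $A$, the constants depend on $F$ only through its Lipschitz constant. Since $F$ is bounded, (A.1) gives $|\mathbb T_t^{-1}(\vartheta_t(x)-e^{tA}x)|\le C$.

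(b) The first claim follows from variation of constants and H1. If $A^\top\Pi+\Pi A=-I$, then $x^\top\Pi x$ is a Lyapunov function uniformly in $F$. Part (a) gives a uniform minorisation on its sublevel sets. Harris' theorem, in the form of Hairer and Mattingly (2011, Theorem 1.2), gives the invariant law and the exponential bound. The properties of $\rho_F$ follow from (a) and the first claim.

(c) We use a Bismut formula; compare Wang and Zhang (2013). For $h\in\mathbb R^N$ and $t\le1$, put
$$\kappa(u)=-B^\top e^{(t-u)A^\top}\Sigma_t^{-1}e^{tA}h.$$
Let $\dot\gamma=A\gamma+B\kappa$ with $\gamma(0)=h$, so that $\gamma(t)=0$. The process $X+\lambda\gamma$ solves (1.1) from $x+\lambda h$, with $W$ shifted at rate $\lambda\kappa+F(X)-F(X+\lambda\gamma)$. Girsanov's theorem and differentiation at $\lambda=0$ give
$$\partial_hP_tf(x)=\mathbb E_x\Big[f(X_t)\int_0^t\big(\nabla F(X_u)\gamma(u)-\kappa(u)\big)\cdot dW_u\Big].$$
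By (A.1), the stochastic integral has $L^q$ norm at most $C_q|\mathbb T_t^{-1}h|$ for every finite $q$. In particular,
$$|\nabla_RP_tf|\le Ct^{-1/2}(P_tf^2)^{1/2}.\tag{A.2}$$

The Lebesgue adjoint $P_t^*$ is the Feynman–Kac semigroup with drift $-Ax-BF$ and potential $-\mathrm{div}(Ax+BF)$. This potential is bounded and has bounded derivatives. The same shift and Hölder's inequality therefore give $|\nabla P_1^*f|\le C_q(P_1^*|f|^q)^{1/q}$ for every $q>1$. Since $\rho_F=P_1^*\rho_F$ is bounded, $|\nabla\rho_F|\le C_q\rho_F^{1/q}$. Take $1/q=1-\epsilon$.

(d) Let $P^G_t$ be the semigroup for $G$, and let $f\in C_c^\infty$ satisfy $|f|\le1+|x|$. Invariance of $\rho_F$ gives
$$\frac d{dt}\rho_F(P^G_tf)=\rho_F\big((G-F)\cdot\nabla_RP^G_tf\big).$$
For $t\le1$ use (A.2). For $t>1$ apply (A.2) at time one to $P^G_{t-1}f-\rho_G(f)$, and use (b). This yields $|\nabla_RP^G_tf|\le Ct^{-1/2}e^{-ct}(1+|x|^2)$. Integrate over $t\in(0,\infty)$ and take the supremum over $f$. $\square$

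## Appendix B. Proof of Technical Results for Theorem 3.1

Throughout this appendix, expectations refer to the Gaussian model $F\equiv0$.

### B.1 A variance bound for integer combinations

Let $\tau=l_0\Delta$ with $l_0\ge1$ an integer, and let $X_0\sim\mathcal N(\bar x,c_*\Delta BB^\top)$. Put
$$O=(Y_1,\dots,Y_{l_0},\tilde Y),\qquad\tilde Y=SEX_\tau+\sqrt{c_*}\,\mathbb T_SZ,\tag{B.1}$$
where $Z$ is an independent standard Gaussian vector.

**Lemma B.1.** *For all $u_1,\dots,u_J\in[0,\tau]$ and all integers $\sigma_1,\dots,\sigma_J$ with nonzero sum,*
$$\mathrm{Var}\Big(\sum_h\sigma_h\,\mathbf e\cdot X^m_{u_h}\ \Big|\ O\Big)\ge c\Delta .$$
*The constant does not depend on $J$, $l_0$, $(u_h)$ or $(\sigma_h)$.*

*Proof.* The conditional variance is the minimum, over $\xi_1,\dots,\xi_{l_0},\tilde\xi$, of the variance of
$$\Upsilon=\sum_h\sigma_h\,\mathbf e\cdot X^m_{u_h}-\sum_i\xi_i\cdot Y_i-\tilde\xi\cdot\tilde Y.$$
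Define the vector measure $\mathsf m$ and the function $\theta$ by
$$\mathsf m=\sum_h\sigma_hB\mathbf e\,\delta_{u_h}-\sum_iS^\top\xi_i\,\delta_{t_i}-E^\top S^\top\tilde\xi\,\delta_\tau,\qquad\theta(t)=\int_{[t,\tau]}e^{(u-t)A^\top}\mathsf m(du).$$
Variation of constants gives
$$\mathrm{Var}\,\Upsilon=c_*\Delta|\theta^m(0)|^2+\int_0^\tau|\theta^m(t)|^2dt+c_*|\mathbb T_S\tilde\xi|^2.\tag{B.2}$$
Suppose that this is at most $\epsilon^2\Delta$. We derive a contradiction for small $\epsilon$.

Put
$$P(t)=\sum_{h:\,u_h\ge t}\sigma_h-\mathbf e\cdot\theta^m(t).$$
Since $B^\top S^\top=0$, the jumps of the two terms cancel, so $P$ is continuous on $[0,\tau]$. Because the $\sigma_h$ are integers,
$$|\theta^m(t)|\ge\mathrm{dist}(P(t),\mathbb Z).\tag{B.3}$$
By (B.2), $|P(0)|\ge1-C\epsilon$. By (A.1) and (B.2),
$$|P(\tau)|=|\tilde\xi\cdot SEB\mathbf e|\le C\Delta^{-1/2}|\mathbb T_S\tilde\xi|\le C\epsilon.$$
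Hence $|P|$ takes the value $1/2$ in some interval $I=[t_{i-1},t_i]$.

In the interior of $I$, the blocks $\theta^1,\dots,\theta^{m-1}$ have no jumps. With $\theta^0=0$, we have almost everywhere on $I$
$$\dot\theta^h=-\theta^{h-1}-A_h^\top\theta^m\quad(h<m),\qquad\dot P=\mathbf e\cdot(\theta^{m-1}+A_m^\top\theta^m).$$
Integrating these equations in turn, we find a polynomial $P_0$ of degree less than $m$ such that, on $I$,
$$|P-P_0|\le C\int_I|\theta^m|\le C\epsilon\le\frac18.$$

The range $P_0(I)$ is an interval, of length $\varpi$ say. It contains a point at distance at least $3/8$ from $\mathbb Z$. Hence its points at distance at least $1/4$ from $\mathbb Z$ have measure at least $\varpi/32$. Markov's inequality for polynomials gives $|P_0'|\le m^2\varpi/\Delta$ on $I$. Therefore $\mathrm{dist}(P_0,\mathbb Z)\ge1/4$ on a subset of $I$ of measure at least $\Delta/(32m^2)$. This is also true if $\varpi=0$.

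On that subset, $|\theta^m|\ge1/8$ by (B.3). For small $\epsilon$ this contradicts (B.2). $\square$

### B.2 Proof of Lemma 5.1

Put $l_0=l-i-1$. If $l_0=0$, then $f_\phi(i,l)$ does not depend on $\phi$, so assume $l_0\ge1$. If $l\le\bar n$, then $f_\phi(i,l)/\beta$ is the density under $F_\phi$ of the vector $O$ in (B.1), with $\bar x=\bar x_i$. If $l=\bar n+1$, then $f_\phi(i,l)$ is a marginal of that density. It therefore suffices to bound
$$\mathbb E\,\big|\mathbb E[\mathcal E_0-\mathcal E_\pi\mid O]\big|,$$
where $\mathcal E_\phi$ is the Girsanov density of $F_\phi$ on $[0,\tau]$.

Let $V_t=\eta\,\mathbf e\cdot X^m_t+\phi$. Itô's formula gives
$$\log\mathcal E_\phi=\frac\varepsilon\eta\big[\sin V_t\big]_0^\tau+\int_0^\tau\Big(\frac{\varepsilon\eta}2\sin V_t-\varepsilon(\mathbf e\cdot\mathsf aX_t)\cos V_t-\frac{\varepsilon^2}2\cos^2V_t\Big)dt .$$
Thus
$$\log\mathcal E_\phi=\sum_{\sigma=-2}^2\int e^{\mathrm i\sigma V_u}Z_\sigma(u)\,\lambda(du),$$
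where $\lambda$ is Lebesgue measure on $[0,\tau]$ plus unit masses at both ends. Each $Z_\sigma(u)$ is an affine function of $X_u$ that does not depend on $\phi$. Its constant term is at most $C\varepsilon\eta$ and its linear coefficient is at most $C\varepsilon$.

Expanding the exponential gives the series
$$\mathcal E_\phi=\sum_{J\ge0}\frac1{J!}\sum_{\sigma_1,\dots,\sigma_J}e^{\mathrm i\phi\sum_h\sigma_h}\int e^{\mathrm i\Theta}\prod_hZ_{\sigma_h}(u_h)\,\lambda^{\otimes J}(du),\qquad\Theta=\eta\sum_h\sigma_h\,\mathbf e\cdot X^m_{u_h}.$$
It converges absolutely in $L^1$, by Gaussian integrability. The terms with $\sum_h\sigma_h=0$ do not depend on $\phi$, so they cancel in $\mathcal E_0-\mathcal E_\pi$.

For every other term, Lemma B.1 gives $\mathsf v:=\mathrm{Var}(\Theta\mid O)\ge c\Delta\eta^2$. Write $Z_h=Z_{\sigma_h}(u_h)$. The Gaussian shift formula gives
$$\Big|\mathbb E\Big[e^{\mathrm i\Theta}\prod_hZ_h\,\Big|\,O\Big]\Big|=e^{-\mathsf v/2}\,\Big|\mathbb E\Big[\prod_h\big(Z_h+\mathrm i\,\mathrm{Cov}(Z_h,\Theta\mid O)\big)\Big|\,O\Big]\Big|.$$
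By H1, each covariance is at most $C\varepsilon\sqrt{\mathsf v}$, and $\|X_u\|_{L^J}\le C(|\bar x|+\sqrt J)$. Also $\sqrt{\mathsf v}\,e^{-\mathsf v/(4J)}\le C\sqrt J$. By Hölder's inequality, the expectation of the last display is at most
$$e^{-\mathsf v/4}\big[C\varepsilon(\eta+|\bar x|+\sqrt J)\big]^J.$$

The mass of $\lambda$ is at most $3M$. Since $s\ge2$ and $\eta^2\ge M$, we have $\varepsilon M\le1$ and $\varepsilon\eta\le1$. Summing the series gives
$$\mathbb E\,\big|\mathbb E[\mathcal E_0-\mathcal E_\pi\mid O]\big|\le2e^{-c\Delta\eta^2}\sum_J\frac{[C(M+|\bar x|+\sqrt J)]^J}{J!}\le Ce^{CM+C|\bar x|-c\Delta\eta^2}.\qquad\square$$

### B.3 Proof of Lemma 5.2

Write $F=F_\omega$, so that $\|F\|_\infty\le C\varepsilon$. Extend the sample to a multiple of $M$ steps, and reveal $X_{t_i}$ whenever $M$ divides $i$. This can only increase the divergence.

The initial state contributes at most $C$, because $\rho_F$ is bounded and has bounded second moments. There are at most $2n/M$ blocks. Each contributes at most
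$$\sup_x\mathbb E_x\big(\mathbb E_x[\mathcal E_\tau-1\mid O]\big)^2,$$
where now $\tau=M\Delta$, $O=(Y_1,\dots,Y_{M-1},X_\tau)$, and $\mathcal E$ is the Girsanov martingale of $F$. We show that this is at most $C\Delta\varepsilon^2(1+Me^{-c\Delta k^2})$, which proves the lemma.

*Reduction to three steps.* We have
$$\mathcal E_\tau-1=\sum_{i=0}^{M-1}\xi_i+\int_0^\tau(\mathcal E_t-1)F(X_t)\cdot dW_t,\qquad\xi_i=\int_{t_i}^{t_{i+1}}F(X_t)\cdot dW_t.$$
The last integral in the first formula has second moment at most $C\tau^2\varepsilon^4\le C\Delta\varepsilon^2$. The terms $\xi_0$ and $\xi_{M-1}$ satisfy the same bound.

For the other indices, put
$$\bar\xi_i=\mathbb E[\xi_i\mid X_{t_{i-1}},Y_i,Y_{i+1},X_{t_{i+2}}].$$
By the Markov property, $\mathbb E[\xi_i\mid O]=\mathbb E[\bar\xi_i\mid O]$. Also, $\bar\xi_i$ has mean zero given the path up to $t_{i-1}$. Hence $\bar\xi_i$ and $\bar\xi_l$ are orthogonal for $|i-l|\ge3$. It remains to prove that $\mathbb E\,\bar\xi_i^2\le C\Delta\varepsilon^2e^{-c\Delta k^2}$.

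*A formula for $\bar\xi_i$.* Given $X_{t_{i-1}}$, the other three conditioning variables are equivalent to a standard Gaussian vector $Z=\int_{t_{i-1}}^{t_{i+2}}H_t\,dW_t$ of dimension at most $3N$. In particular, $\int\|H_t\|\,dt\le C\sqrt\Delta$.

For $t\in[t_i,t_{i+1}]$, the conditional law of $X_t$ is $\mathcal N(x_t+N_tZ,\Gamma_t)$, with $\|N_t\|^2+\|\Gamma_t\|\le C\Delta$. Let $\bar F_t$ be the convolution of $F$ with $\mathcal N(0,\Gamma_t)$. For a smooth test function $g$, Wiener integration by parts gives
$$\mathbb E[\xi_i\,g(Z)]=\int_{t_i}^{t_{i+1}}\mathbb E\big[H_t\bar F_t(x_t+N_tZ)\cdot\nabla g(Z)\big]dt.$$
Integrating by parts once more, in $Z$, yields
$$\bar\xi_i=\int_{t_i}^{t_{i+1}}\big\{H_t\bar F_t\cdot Z-\mathrm{Tr}(H_t\,\nabla\bar F_t\,N_t)\big\}dt,\tag{B.4}$$
with $\bar F_t$ and $\nabla\bar F_t$ evaluated at $x_t+N_tZ$.

*Damping.* For each $u\in[1,2]$ there is $f\in C_c^\infty(0,3)$ whose derivatives of orders $0,\dots,m-2$ vanish at $1$ and $2$, and with $f^{(m-1)}(u)>1$. By compactness, finitely many such functions serve for all $u$.

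Take $u=(t-t_{i-1})/\Delta$, and add $\Delta^{m-1}f((\cdot-t_{i-1})/\Delta)\,\mathbf e$ to $X^1$. This leaves the conditioning variables unchanged and increases $\mathbf e\cdot X_t^m$ by at least one. It corresponds to a shift of $W$ with squared Cameron–Martin norm at most $C/\Delta$. Hence $(B\mathbf e)^\top\Gamma_tB\mathbf e\ge c\Delta$. We can therefore fix $\delta_1$ so that $\xi^\top\Gamma_t\xi\ge c\Delta$ on the support of $\hat\varphi$.

It follows that $\hat\varphi(\xi)\,e^{-k^2\xi^\top\Gamma_t\xi/2}$ and its derivatives up to order $N+1$ are bounded by $Ce^{-c\Delta k^2}$. Fourier inversion and summation over $z\in\mathcal Z$ give
$$\|\bar F_t\|_\infty+k^{-1}\|\nabla\bar F_t\|_\infty\le C\varepsilon e^{-c\Delta k^2}.$$
By (B.4), $|\bar\xi_i|\le C\sqrt\Delta\,\varepsilon\,(|Z|+k\sqrt\Delta)\,e^{-c\Delta k^2}$. This gives the required bound after decreasing $c$. $\square$

## Appendix C. Proof of Technical Results for Theorem 3.2

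Let $\omega_l$ be the density of a sum of $l$ independent uniform variables on $[0,1]$. Put $\tau=(2m-1)\Delta$ and $w(t)=\Delta^{-1}\omega_m(t/\Delta-m+1)$. Then $w$ is a probability density on $[(m-1)\Delta,\tau]$. Repeated integration of (1.1) gives
$$\hat X_0^{l+1}=\int\omega_l(u)\,X^{l+1}_{u\Delta}\,du\qquad(1\le l<m),$$
$$U_0=\int\big[F(X_t)+\mathsf a(X_t-\hat X_0)\big]w(t)\,dt+\int w(t)\,dW_t.\tag{C.1}$$
The Wiener integral has variance at most $C/\Delta$. It is independent of the path up to time $(m-1)\Delta$, and hence of $\hat X_0$.

### C.1 Proof of Lemma 5.3

Let $\mathbb H=L^2((1+|x|)^{N+1}dx)$. Then $\|f\|_1\le C\|f\|_{\mathbb H}$ and
$$\|\Phi_k(\cdot-y)\|_{\mathbb H}\le Ck^{N/2}(1+|y|)^{(N+1)/2}.$$

Split each $U_i$ as in (C.1). The summands of $\hat\nu$ that contain the Wiener integral are centred, and they are orthogonal in $L^2(\mathbb P;\mathbb H)$ at lags of at least $m$. Their average therefore has second moment at most $Ck^N/(n\Delta)$.

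The remaining summands of $\hat\nu$, and those of $\hat\mu$, are functionals of the path on $[t_i,t_i+\tau]$. Their $\mathbb H$-norms have fourth moments at most $Ck^{2N}$. By Lemma A.1(b), the joint law of two such path segments at lag $l$ is within $Ce^{-cl\Delta}$ of the product law in total variation. The Cauchy–Schwarz inequality then bounds the expected inner product of the two centred summands by $Ck^Ne^{-cl\Delta/2}$. Summing over $l$ bounds the variance of the average by $Ck^N/(n\Delta)$. $\square$

### C.2 Proof of Proposition 5.2

Write $h=F-G$, $\rho=\rho_F$, $\mathsf L=\int|h|\rho$, $\hat X=\hat X_0$ and $\Lambda=\log k$. Until Step 3 we use the constraint on $k$ only through $\Delta\le\Lambda/k^2$. We call a quantity *negligible* if its absolute value is at most
$$C\big(k^{-1/2}\mathsf L+k^{-s-1}\big).$$

Two localisations are needed. First, by Lemma A.1(b), the event
$$\Omega_k=\Big\{\sup_{[0,\tau]}|X|\le\Lambda,\ \ \sup_{[0,\tau]}|W|\le\sqrt\Delta\,\Lambda\Big\}$$
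has probability at least $1-Ce^{-c\Lambda^2}$. On this event, the oscillation $\mathrm{osc}(X)$ of the path over $[0,\tau]$ is at most $C\Lambda^2/k$.

Second, the set $\mathcal G=\{x:|x|\le\Lambda,\ \rho(x)\ge k^{-s-2}\}$ satisfies $\int_{\mathcal G^c}\rho\le Ck^{-s-1}$. Lemma A.1(c) with $\epsilon=1/(4s+8)$ gives, for large $k$,
$$|\rho(y)/\rho(x)-1|\le Ck^{-1/2}\qquad\text{if }x\in\mathcal G,\ |x-y|\le k^{-3/4}.\tag{C.2}$$

**Step 1. Isolating $h$.** Let $\psi_0:\mathbb R^N\to\mathbb R^d$ be measurable with $|\psi_0|\le1$, and put $\psi=\Phi_k*\psi_0$. Then $|\psi|\le C$ and $|\nabla\psi|\le Ck$. By (C.1),
$$\int\psi_0\cdot\big[\nu_F-\nu_G-G(\mu_F-\mu_G)\big]=\int\mathbb E_F\big[\psi(\hat X)\cdot h(X_t)\big]w(t)\,dt+(\mathbb E_F-\mathbb E_G)\,\Xi,\tag{C.3}$$
where $\Xi$ is the path functional
$$\Xi=\psi(\hat X)\cdot\int\big[G(X_t)-G(\hat X)+\mathsf a(X_t-\hat X)\big]w(t)\,dt+\mathsf c(\hat X),$$
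$$\mathsf c(x)=\int\Phi_k(x-y)\,\psi_0(y)\cdot\big(G(x)-G(y)\big)\,dy.$$
Since $|\mathsf c|\le C/k$ and $|\nabla\mathsf c|\le C$, we have
$$|\Xi(X)|\le C\big(\mathrm{osc}(X)+k^{-1}\big),\qquad|\Xi(X)-\Xi(X')|\le C\big(1+k\,\mathrm{osc}(X)\big)\sup_{[0,\tau]}|X-X'|.$$

Let $X$ be stationary with drift $F$. Let $X'$ solve the equation with drift $G$, using the same $X_0$ and the same $W$. Gronwall's lemma gives $\sup_{[0,\tau]}|X-X'|\le C\int_0^\tau|h(X_t)|\,dt$. Splitting on $\Omega_k$,
$$|\mathbb E\,\Xi(X)-\mathbb E\,\Xi(X')|\le C\Lambda^2\Delta\,\mathsf L+Ck^{-s-1}.$$

The law of $X'$ differs from $\mathbb P_G$ only through the initial density. Started at $x$, the process satisfies $\mathbb E|\Xi|\le C\Lambda k^{-1}(1+|x|)$. By Lemma A.1(d) and the Gaussian tails of $\rho$,
$$|\mathbb E\,\Xi(X')-\mathbb E_G\,\Xi|\le C\Lambda k^{-1}\int(1+|x|^2)|h|\rho\le C\Lambda^3k^{-1}\mathsf L+Ck^{-s-1}.$$
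The last term of (C.3) is therefore negligible.

**Step 2. Identifying the blur.** For $t$ in the support of $w$, put
$$\zeta_t=W_t-\int\omega_{m-1}(u)\,W_{u\Delta}\,du.$$
This is a centred Gaussian vector with covariance $\Delta\varsigma_tI$, where $0\le\varsigma_t\le2m$. On $\Omega_k$ we have $|\hat X-(X_t-B\zeta_t)|\le C\Delta\Lambda$. Since $k\Delta\Lambda\le\Lambda^2/k$, replacing $\psi(\hat X)$ by $\psi(X_t-B\zeta_t)$ in (C.3) causes a negligible error.

Given $W$, the flow $X_0\mapsto X_t$ is a diffeomorphism with Jacobian determinant $1+O(\Delta)$. If $\sup_{[0,\tau]}|W|\le\sqrt\Delta\,\Lambda$, its inverse moves each point of $\mathcal G$ by at most $C\Lambda^2/k\le k^{-3/4}$. By (C.2), the conditional density of $X_t$ given such a $W$ equals $\rho(x)(1+O(k^{-1/2}))$ on $\mathcal G$. The excluded events have probability $O(k^{-s-1})$. Hence, up to a negligible error,
$$\mathbb E_F\big[\psi(X_t-B\zeta_t)\cdot h(X_t)\big]=\int\rho(x)\,h(x)\cdot\mathbb E\,\psi(x-B\zeta_t)\,dx .$$

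Let $\mathcal B$ be the convolution operator with Fourier multiplier
$$\mathfrak b(\xi)=\int e^{-\Delta\varsigma_t|\xi^m|^2/2}\,w(t)\,dt\ \ge\ e^{-m\Delta|\xi|^2}.$$
Taking the supremum over $\psi_0$ in (C.3) gives
$$\|\Phi_k*\mathcal B(\rho h)\|_1\le C\big(\mathsf D(F,G)+k^{-1/2}\mathsf L+k^{-s-1}\big).\tag{C.4}$$

**Step 3. Deconvolution.** Let $\Psi$ have Fourier transform $\hat\Phi(2\xi/k)/\mathfrak b(\xi)$, which is supported in $\{|\xi|\le k\}$. Then
$$\Phi_{k/2}*(\rho h)=\Psi*\Phi_k*\mathcal B(\rho h).$$
By scaling, $\|\Psi\|_1$ is bounded by a constant times the $C^{N+1}$ norm of $\hat\Phi(2\,\cdot)/\mathfrak b(k\,\cdot)$. Hence $\|\Psi\|_1\le Ce^{C_0\Delta k^2}$ for a constant $C_0\ge1$, which we now fix.

Next write
$$\rho h=\Phi_{k/2}*(\rho h)+\rho\,(h-\Phi_{k/2}*h)+\big[\rho\,(\Phi_{k/2}*h)-\Phi_{k/2}*(\rho h)\big].$$
The second term has $L^1$ norm at most $Ck^{-s}$, because $\|h\|_{C^s}\le2R$ and all moments of $\Phi$ of positive order vanish. The $L^1$ norm of the third term is at most
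$$\iint|\Phi_{k/2}(x-y)|\,|\rho(x)-\rho(y)|\,|h(y)|\,dx\,dy .$$
The region $|x-y|>k^{-3/4}$ contributes $O(k^{-s-1})$, since $\Phi$ is a Schwartz function. So does the region where neither point lies in $\mathcal G$. On the remaining region, (C.2) bounds the contribution by $Ck^{-1/2}\mathsf L$.

Combining these estimates with (C.4),
$$\mathsf L\le Ck^{-s}+Ce^{C_0\Delta k^2}\big(\mathsf D(F,G)+k^{-1/2}\mathsf L+k^{-s-1}\big).$$
By assumption, $e^{C_0\Delta k^2}\le k^{1/4}$. For $k\ge k_0$ the term in $\mathsf L$ on the right can be absorbed into the left side, and the proposition follows. $\square$
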